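\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\be}{\mathbf e}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}

\title[The superradiant burst of atomic arrays]{The superradiant burst of large atomic arrays\\ in free space}
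\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spontaneous decay of $N$ excited two-level atoms on a square ($D=2$) or cubic ($D=3$) lattice, under the full master equation with coherent and dissipative dipole--dipole couplings. No state of such an array emits photons at a rate of larger order than $N^{3/2-1/(2D)}$, and it has been an open question whether the decay of the fully excited state reaches this scale. We prove that it does, up to a power of $\log N$, for every lattice spacing and every polarization. The burst occurs by time $N^{-(D-1)/(2D)}$, again up to a power of $\log N$. The result follows from a criterion for general couplings which only involves $N\times N$ matrices. Its proof uses no closure approximation. We observe the atoms through Gaussian noise and show that, as long as few of them have decayed, the information generated by vacuum fluctuations must pass from fine to coarse resolutions.
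\\[2mm]
\textit{2020 Mathematics Subject Classification:} 81V80, 81S22, 82C10, 94A17.
\\[2mm]
\textit{Keywords and phrases:} Superradiance, Atomic arrays, Lindblad equation, Husimi function, Mutual information, Toeplitz matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Collective decay of extended systems}
Dicke \cite{Dicke} discovered that excited atoms coupled to a common field synchronize while they decay, and release their energy in a short burst. If the $N$ atoms occupy a region much smaller than the wavelength, the peak emission rate is of order $N^2$. Ordered arrays many wavelengths wide are now accessible to experiments \cite{Douglas}. They radiate into a diverging number of competing modes, and Dicke's analysis does not apply to them.

Mok, Poddar, Sierra, Rusconi, Preskill and Asenjo-Garcia \cite{Mok} found that the largest emission rate over \emph{all} states of a $D$-dimensional array scales as $N^{3/2-1/(2D)}$. The dynamics need not visit any state that radiates so fast. Whether such a state is produced from the fully excited one is stated as an open problem in \cite{Rusconi}. On the basis of cumulant simulations, Holzinger and Yelin \cite{HY} have argued that the peak rate is asymptotically linear in $N$.

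We settle the question of the exponent: in dimensions two and three, the peak rate of the decay from the fully excited state is $N^{3/2-1/(2D)+o(1)}$.

\subsection{The model}
Let $\Gamma$ and $J$ be real symmetric $N\times N$ matrices with $\Gamma\succeq0$, $\Gamma_{jj}=1$ and $J_{jj}=0$. Let $\sigma_j=(\sigma^x_j,\sigma^y_j,\sigma^z_j)$ be the Pauli matrices of atom $j$ and $\sigma^\pm_j=(\sigma^x_j\pm\ii\sigma^y_j)/2$. The state of the atoms solves
\begin{equation}\label{eq:ME}
\partial_t\rho=-\ii\Big[\sum_{j,l}J_{jl}\sigma_j^+\sigma_l^-,\rho\Big]+\sum_{j,l}\Gamma_{jl}\Big(\sigma_l^-\rho\,\sigma_j^+-\tfrac12\{\sigma_j^+\sigma_l^-,\rho\}\Big),
\end{equation}
starting from the state in which $\sigma^z_j=1$ for all $j$. We write $\av X=\tr(\rho_tX)$. The fraction of atoms that have decayed and the emission rate are
\begin{equation}\label{eq:R}
\delta(t)=\frac1N\sum_j\delta_j(t),\quad \delta_j=\av{\sigma_j^-\sigma_j^+},\qquad R(t)=N\delta'(t)=\sum_{j,l}\Gamma_{jl}\av{\sigma_j^+\sigma_l^-}.
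\end{equation}
Since $R\ge0$, the function $\delta$ is nondecreasing. The couplings are collected in the complex symmetric matrix
\[
G=\tfrac12\Gamma+\ii J.
\]

An \emph{array} has its atoms at the points of $B_L=\{1,\dots,L\}^D\subset\R^3$, so that $N=L^D$. Fix the wave number $k>0$, in units of the inverse lattice spacing, and a unit polarization vector $\wp\in\mathbb C^3$. In free space \cite{Lehmberg} one has $G_{xy}=G(x-y)$, where $G(0)=\frac12$ and, with $\hat x=x/|x|$,
\begin{equation}\label{eq:G}
G(x)=\frac34\,\frac{e^{\ii k|x|}}{\ii k|x|}\Big[1-|\wp\cdot\hat x|^2+\big(1-3|\wp\cdot\hat x|^2\big)\Big(\frac{\ii}{k|x|}-\frac1{k^2|x|^2}\Big)\Big].
\end{equation}
The dissipative part is a superposition of plane waves $e_\omega(x)=e^{\ii k\omega\cdot x}$:
\begin{equation}\label{eq:plane}
\Gamma=\int_{S^2}F(\omega)\,e_\omega e_\omega^*\dd\omega,\qquad F(\omega)=\frac3{8\pi}\big(1-|\wp\cdot\omega|^2\big).
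\end{equation}

\subsection{The static bound}
The matrices $(\av{\sigma_j^+\sigma_l^-})$ and $(\av{\sigma_j^-\sigma_l^+})$ are positive semidefinite, with traces $N(1-\delta)$ and $N\delta$. They have the same real part off the diagonal. Hence $R\le N\norm\Gamma$ in every state, and also $R\le N+N\norm\Gamma\delta$. By Gronwall's lemma,
\begin{equation}\label{eq:upper}
R(t)\le N\min\big\{\norm\Gamma,\;e^{\norm\Gamma t}\big\}.
\end{equation}
For arrays, $\norm\Gamma\le2\norm G\le CL^{(D-1)/2}$ by Lemma \ref{lem:norm}. This gives the upper bound $CN^{3/2-1/(2D)}$ of \cite{Mok}. It also shows that $R$ cannot reach $N^{1+\varepsilon}$ before a time of order $L^{-(D-1)/2}\log L$.

\subsection{The amplifier's point of view}\label{ss:amp}
Equation \eqref{eq:ME} gives $\partial_t\av{\sigma_j^-}=\sum_lG_{jl}\av{\sigma_j^z\sigma_l^-}$. As long as $\sigma_j^z\approx1$, the atoms therefore behave like a linear amplifier with generator $G$. The difficulty is to justify this picture for long enough. The couplings oscillate and are far from summable, and $G$ is not normal. Moreover, the strongly amplified modes could saturate some of the atoms early and disturb the other modes.

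We shall not approximate the solution. What we use is a matrix $\Pi$ that singles out the amplified modes. We call $(\Pi,\Theta,\beta,\gamma)$ \emph{admissible} if $\Pi,\Theta$ are Hermitian $N\times N$ matrices, $\beta,\gamma\ge0$, and
\begin{equation}\label{eq:adm}
0\preceq\Pi\preceq1,\qquad\Theta\succeq0,\qquad\Theta+\gamma\Pi\preceq\Gamma\preceq\Theta+\gamma,\qquad\Phi:=\tr(\Theta+\gamma\Pi)>0.
\end{equation}
Its \emph{defect} is
\begin{equation}\label{eq:Xi}
\Xi=\Pi G+G^*\Pi-\Theta-(\gamma-\beta)\Pi.
\end{equation}
For example, if $J=0$ one can take for $\Pi$ the spectral projection of $\Gamma$ on $(\gamma,\infty)$, with $\Theta=(\Gamma-\gamma)_+$ and $\beta=0$. Then $\Xi=0$, and $\Phi$ is the total gain of the selected modes.

\subsection{Notation}
We write $\norm\cdot$ for the Euclidean and operator norms, $\norm\cdot_F$ for the Frobenius norm and $\norm\cdot_1$ for the trace norm. The canonical basis of $\mathbb C^N$ is $(\mathbf 1_j)$. The constants $c,C>0$ may vary between occurrences. They are universal in Theorem \ref{thm:gen} and Section \ref{s:info}, and may depend on $k$ and $\wp$ elsewhere.

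\section{Main results}

\subsection{Square and cubic arrays}

\begin{theorem}\label{thm:main}
Let $D\in\{2,3\}$, let $k>0$ and $\wp$ be arbitrary, and set $t_L=L^{-(D-1)/2}(\log L)^{38}$. For $L$ large enough, the solution of \eqref{eq:ME} with couplings \eqref{eq:G} satisfies $\delta(t_L)\ge(\log L)^{-149}$ and
\begin{equation}\label{eq:main}
\frac{N^{\frac32-\frac1{2D}}}{(\log L)^{187}}\le\max_{t\le t_L}R(t)\le\sup_{t\ge0}R(t)\le CN^{\frac32-\frac1{2D}}.
\end{equation}
The same holds if $J$ is replaced by $0$.
\end{theorem}

The peak rate is thus $N^{5/4+o(1)}$ for square arrays and $N^{4/3+o(1)}$ for cubic arrays. It is within a polylogarithmic factor of the largest rate of any state. By \eqref{eq:upper}, the time $t_L$ is also optimal up to such a factor. The case $J=0$ is the model simulated in \cite{HY}, so the linear growth proposed there does not hold asymptotically.

\begin{rem}
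We have not optimized the powers of $\log L$, and we do not decide whether a logarithmic loss in \eqref{eq:main} is necessary. The theorem is an asymptotic statement about the Markovian equation \eqref{eq:ME}. It gives no useful bound at present experimental sizes.
\end{rem}

\subsection{General couplings}
Let $\Lambda\ge\norm G$ and $v=\max_j\norm{G\mathbf 1_j}$, so that $v\ge\frac12$. Given an admissible quadruple, choose $\kappa\ge1$ and $p\le1$ such that
\begin{equation}\label{eq:p}
\max_j\Pi_{jj}\le p,\qquad v^2\le p\Lambda^2,
\end{equation}
and set
\[
d=\log\det(1+\kappa\Pi),\qquad\ell=\log(e/p),\qquad h=\max\Big\{1,\frac{\kappa\ell\Lambda Np}{\Phi}\Big\}.
\]
One can think of $d$ as the number of selected modes, and of $p$ as a measure of their delocalization. Note that $d\le\kappa Np$.

\begin{theorem}\label{thm:gen}
There are universal constants $c,C>0$ with the following property. If
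\begin{equation}\label{eq:hyp}
\ell\Big(\beta d+\kappa\norm\Xi_1+\kappa^{-1/4}v\sqrt{Nd}\Big)\le c\,\Phi,\qquad\kappa h^4p\le c,\qquad h^5\le c\Lambda,
\end{equation}
then $\delta(Ch/\Lambda)\ge c\,h^{-4}$. In particular, $\sup_tR(t)\ge(c/C)\,N\Lambda h^{-5}$.
\end{theorem}

No symmetry or sign condition is imposed on the couplings. For arrays we shall verify \eqref{eq:hyp} with $h\le C(\log L)^{37}$.

\subsection{Plan of the paper}
The rest of this section discusses earlier work and the strategy. Theorem \ref{thm:gen} is proved in Section \ref{s:info}. Sections \ref{s:3D} and \ref{s:2D} deduce Theorem \ref{thm:main} for $D=3$ and $D=2$. Appendix \ref{s:app} contains two estimates on oscillatory sums.

\subsection{A look at earlier work}
The large-$N$ limit of Dicke's permutation invariant model is treated rigorously in \cite{MTC}. The classical theory of extended samples relies on mean field or one-dimensional propagation approximations \cite{RE,PSV,GH}. A recent treatment, which assumes a uniform inversion, is \cite{Chen}. For arrays, exact criteria are known for the emission rate to increase at time zero \cite{MA,Rob,SMA}, but they do not give the height of the peak. The peak has been studied numerically, by cumulant expansions \cite{ROY,HY} and by a truncated Wigner method \cite{MF}.

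The closest works are \cite{Mok,Rusconi}. They determine the scaling of the maximal rate over all states, and \cite{Mok} also predicts the time scale of the burst. Their lower bounds come from trial states and do not concern the solution of \eqref{eq:ME}. We know of no earlier proof that $\sup_tR(t)/N$ is unbounded for these arrays.

Several tools that we use are known. The representation of spins by functions on the sphere is classical \cite{Lieb}, and related phase space rules for \eqref{eq:ME} appear in \cite{MF}. We use the I-MMSE identity of Guo, Shamai and Verd\'u \cite{GSV}, and Lemma \ref{lem:vT} is a version of the van Trees inequality \cite{GL}. Conditioning on partial observations in order to control correlations is a familiar device for static problems \cite{BH,Eldan}. The Bessel profile in Section \ref{s:3D} is that of Burnham and Chiao \cite{BC}. The estimate \eqref{eq:area} is of the type found in the logarithmic area law for free fermions \cite{GK}.

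\subsection{Outline of the proofs}
We represent $\rho_t$ exactly by a random vector $s$. We observe all of $s$ with signal-to-noise ratio $\lambda$, and the modes selected by $\Pi$ with the larger ratio $\kappa\lambda$. Let $I$ be the information that the second observation adds to the first. The proof has three steps.
\begin{enumerate}
\item The time derivative of $I$ is at least a flux $\psi((1+\kappa)\lambda)$ at the finer resolution, minus the flux $\psi(\lambda)$ at the coarser one, up to lower order and nonlinear terms.
\item The nonlinear terms are small when $\delta$ is small. Here only second and fourth moments are needed, because estimation errors are controlled by the Gaussian noise that we have added ourselves.
\item Since $0\le I\le d$, the flux cannot drop much from one resolution to the next, on average in time. It is at least of order $\Phi$ at the finest resolution, because of vacuum fluctuations. It is at most of order $\lambda(R+N)$ at resolution $\lambda$. Taking $\lambda$ close to $p$ shows that $R$ is large.
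\end{enumerate}
The observations are a device of the proof. They are made at one time only and do not affect the evolution.

\section{The flux of information}\label{s:info}

\subsection{A classical formulation}
Let $\nu$ be the uniform probability on the sphere of radius $3$ in $\R^3$. For a function $\varphi$ on $(\R^3)^N$, set
\[
Q(\varphi)=\int\varphi(s)\bigotimes_{j}\Big(1+\frac{s_j\cdot\sigma_j}3\Big)\,\nu^{\otimes N}(\mathrm ds).
\]
The map $Q$ is positive and unital, and $Q(s_j^\alpha)=\sigma_j^\alpha$. From now on $s$ is the random vector whose law at time $t$ is given by $\E\varphi(s)=\av{Q(\varphi)}$.

Let $e_x,e_y,e_z$ be the canonical basis of $\R^3$ and $\be=(e_z,\dots,e_z)$. We identify a \emph{transverse} vector $E=(E^x,E^y,0)$ with the complex number $E^x-\ii E^y$. A complex $N\times N$ matrix then acts on $(\R^3)^N$: it acts on the transverse parts and annihilates the $z$ components. Adjoints become transposes. We denote the trace on $\R^{3N}$ by $\Tr$, so that $\Tr=2\tr$ for Hermitian matrices. Let $P$ be the transverse projection, and let
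\[
A=G-\tfrac12P
\]
be the off-diagonal part of $G$.

For transverse $E$ and $y\in\R^3$, define
\[
\Omega(E)y=y^zE-(E\cdot y)e_z,\qquad\sT(y)=3-\tfrac13\,yy^\top.
\]
The matrix $\Omega(E)$ is antisymmetric. Let $\sS(y)$ be the $3\times3$ matrix with transverse range such that
\[
E\cdot\sS(y)u=E\cdot\sT(y)u-(\Omega(E)y)\cdot u\qquad\text{for all transverse $E$ and all }u\in\R^3.
\]
We also write $\sT$ and $\sS$ for the block diagonal matrices with blocks $\sT(s_j)$ and $\sS(s_j)$. Finally, define the bilinear map
\[
\sB(x,y)_j=\Omega\big((Ax)_j\big)y_j,\qquad x,y\in(\R^3)^N.
\]
It satisfies $\sB(x,\be)=Ax$ and $y\cdot\sB(x,y)=0$.

\begin{proposition}\label{p:gen}
For smooth $\varphi$ one has $\partial_t\E\varphi(s)=\E\cA\varphi(s)$, where
\[
\cA\varphi=\sum_{j\ne l}\Big[\Omega\big(A_{jl}(s_l-\sS(s_l)\nabla_l)\big)s_j\Big]\cdot\nabla_j\varphi+\sum_j\big(a(s_j)+M(s_j)\nabla_j\big)\cdot\nabla_j\varphi.
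\]
All derivatives act on $\varphi$. The vector $a$ and the matrix $M$ are universal polynomials.
\end{proposition}

\begin{proof}
Consider one site and let $\cR^\alpha=(e_\alpha\times s)\cdot\nabla$. Then
\begin{equation}\label{eq:symb}
\tfrac\ii2[\sigma^\alpha,Q(\varphi)]=Q(\cR^\alpha\varphi),\qquad\tfrac12\{\sigma^\alpha,Q(\varphi)\}=Q\big(s^\alpha\varphi-(\sT\nabla\varphi)^\alpha\big).
\end{equation}
The first identity expresses the covariance of $Q$ under rotations. For the second, let $f=1+s\cdot\sigma/3$. Integration by parts on the sphere gives
\[
\int(\sT\nabla\varphi)^\alpha f\dd\nu=\int\varphi\,\big(\tfrac23s^\alpha f-(\sT\nabla f)^\alpha\big)\dd\nu,
\]
and $\frac13s^\alpha f+(\sT\nabla f)^\alpha=\frac13s^\alpha+\sigma^\alpha=\frac12\{\sigma^\alpha,f\}$.

By \eqref{eq:symb}, the map $X\mapsto[\sigma^+,X]$ acts on $\varphi$ as $\cR^y-\ii\cR^x$. The map $X\mapsto X\sigma^-$ acts as $\frac12(\mathcal W^x-\ii\mathcal W^y)$, where
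\[
\mathcal W^x=s^x-(\sT\nabla)^x+\cR^y,\qquad\mathcal W^y=s^y-(\sT\nabla)^y-\cR^x.
\]
In other words, $\mathcal W=Ps-\sS\nabla$. On Hermitian $X$, the adjoint of the generator in \eqref{eq:ME} is $\sum_{j,l}G_{jl}[\sigma_j^+,X]\sigma_l^-+\text{h.c.}$ It therefore acts on real $\varphi$ as
\[
\sum_{j,l}\operatorname{Re}\big\{G_{jl}(\mathcal W_l^x-\ii\mathcal W_l^y)(\cR_j^y-\ii\cR_j^x)\big\}\varphi.
\]
Since $\operatorname{Re}\{(E^x-\ii E^y)(\cR^y-\ii\cR^x)\}=(\Omega(E)s)\cdot\nabla$, the terms with $j\ne l$ give the first sum. The terms with $j=l$ are one and the same second order operator, without constant term, acting at each site.
\end{proof}

Given $s_{-j}=(s_l)_{l\ne j}$, the vector $s_j$ has density $1+s_j\cdot\bar s_j/3$ with respect to $\nu$. Here $\bar s_j=\E[s_j|s_{-j}]$ satisfies $|\bar s_j|\le1$. Since $\sT$ is even and has $\nu$-mean $2$, we obtain
\begin{equation}\label{eq:cav}
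\E|\bar s_j-e_z|^2\le2-2\E s_j^z=4\delta_j,\qquad\big|\E[\sS(s_j)-P\,|\,s_{-j}]\big|\le C|\bar s_j-e_z|.
\end{equation}

\begin{lemma}\label{lem:mom}
One has $\E\,s\cdot\Gamma s\le4R+6N$ and $\E\norm{As}^2\le CN(\Lambda^2\delta+v^2)$. Moreover, for $u\in\R^{3N}$ and smooth real $\varphi$,
\begin{equation}\label{eq:stein}
\big|\E\,u\cdot\sT\nabla\varphi\big|\le\sqrt2\,\norm u\,(\E\varphi^2)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z_j=s_j^x-\ii s_j^y$. Then $\E|z_j|^2=6$, and $\E\bar z_jz_l=4\av{\sigma_j^+\sigma_l^-}=4\av{\sigma_l^-\sigma_j^+}$ for $j\ne l$. The first bound follows from \eqref{eq:R}. The matrix $(\av{\sigma_l^-\sigma_j^+})$ is positive semidefinite with trace $N\delta$. Thus $\E\norm{As}^2\le4\norm A^2N\delta+6Nv^2$, and $\norm A\le2\Lambda$.

Kadison's inequality \cite{Kad} states that $Q(\varphi)^2\preceq Q(\varphi^2)$ for real $\varphi$. Hence the symmetric form $q(f,\varphi)=\E f\varphi-\frac12\av{\{Q(f),Q(\varphi)\}}$ satisfies $0\le q(\varphi,\varphi)\le\E\varphi^2$. For $f=u\cdot s$, \eqref{eq:symb} gives $q(f,\varphi)=\E\,u\cdot\sT\nabla\varphi$, and in particular $q(f,f)=2\norm u^2$. The Cauchy--Schwarz inequality for $q$ yields \eqref{eq:stein}.
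\end{proof}

\subsection{Two noisy observations}
Let $w,w'$ be standard Gaussian vectors in $\R^{3N}$, with $s,w,w'$ independent. Put $K=\Pi^{1/2}$. For $\lambda>0$ and $\mu\ge0$, consider
\[
Y=s+\lambda^{-1/2}w,\qquad Z=\sqrt\mu\,Ks+w'.
\]
We use the notation
\begin{gather*}
m^\circ=\E[s|Y],\qquad m=\E[s|Y,Z],\qquad\eta=s-m,\qquad\Delta=m-m^\circ,\\
\Sigma=\E\,\eta\eta^\top,\qquad W=\E\,\Delta\Delta^\top,\qquad\Sigma^\circ_\lambda=\E(s-m^\circ)(s-m^\circ)^\top=\Sigma+W.
\end{gather*}
Conditional expectations minimize the error matrix, and the pair $(Y,Z)$ can be simulated from an observation of type $Y$ with parameter $\lambda+\mu$. Therefore
\begin{equation}\label{eq:order}
\Sigma^\circ_{\lambda+\mu}\preceq\Sigma\preceq\Sigma^\circ_\lambda\preceq\lambda^{-1},\qquad0\preceq\lambda W\preceq1.
\end{equation}
The vector $\xi=\sqrt\lambda\,w+\sqrt\mu\,Kw'$ is independent of $s$ and has covariance $\lambda+\mu\Pi$. For $g$ of polynomial growth, Gaussian integration by parts gives
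\begin{equation}\label{eq:ibp}
\nabla_s\E[g(Y,Z)|s]=\E[\xi\,g(Y,Z)|s].
\end{equation}

The next lemma expresses the presence of vacuum fluctuations.

\begin{lemma}\label{lem:vT}
If $\lambda+\mu\le1/400$, then $\Sigma\succeq\frac32$. In particular, $\Sigma_\lambda^\circ\succeq\frac32$ for $\lambda\le1/400$.
\end{lemma}

\begin{proof}
Let $u$ be a unit vector and $\varphi(s)=\E[u\cdot\eta|s]$. Then $\E\varphi^2\le u\cdot\Sigma u$, and $\nabla\varphi=u+\E[\xi\,(u\cdot\eta)|s]$ by \eqref{eq:ibp}. Using \eqref{eq:stein} and $\norm\sT\le3$, we find
\[
2=\E\,u\cdot\sT\nabla\varphi-\E(u\cdot\sT\xi)(u\cdot\eta)\le\big(\sqrt2+3\sqrt{\lambda+\mu}\big)(u\cdot\Sigma u)^{1/2}.
\]
The claim follows because $4/(\sqrt2+3/20)^2>3/2$.
\end{proof}

From now on
\[
\mu=\kappa\lambda,\qquad p\le\lambda\le\lambda_0,\qquad\mu_0=\kappa\lambda_0=10^{-3}.
\]
Let $I=I(t,\lambda)$ be the conditional mutual information between $s$ and $Z$ given $Y$. It is the conditional entropy of $Z$ given $Y$, minus the entropy of $w'$. Since $Z-\sqrt\mu KY$ is Gaussian with covariance $1+\kappa\Pi$,
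\begin{equation}\label{eq:Id}
0\le I\le d.
\end{equation}

The I-MMSE identity \cite{GSV} says the following. If $X$ is bounded and $w$ is a standard Gaussian vector independent of $X$, the derivative in $\lambda$ of the mutual information between $X$ and $\sqrt\lambda X+w$ is half the minimal mean square error in estimating $X$. We apply it conditionally on one of the two observations. Writing $\Sigma_{\mu'}$ for the matrix $\Sigma$ at parameters $(\lambda,\mu')$, we get
\begin{equation}\label{eq:immse}
2I=\int_0^\mu\Tr(\Pi\Sigma_{\mu'})\dd\mu',\qquad2\lambda\partial_\lambda I=\mu\Tr(\Pi\Sigma)-\lambda\Tr W.
\end{equation}
Here $\partial_\lambda$ is taken along $\mu=\kappa\lambda$. As $\Sigma_{\mu'}$ decreases in $\mu'$, \eqref{eq:Id} and \eqref{eq:immse} give, for $p\le\lambda_1\le\lambda_0$,
\begin{equation}\label{eq:budget}
\mu\Tr(\Pi\Sigma)\le2d,\qquad\int_{\lambda_1}^{\lambda_0}\lambda\Tr W\,\frac{\mathrm d\lambda}\lambda\le2\ell d.
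\end{equation}

We define the flux, and three random vectors, by
\begin{gather}
\psi(\lambda)=\lambda\Tr(\Theta\Sigma_\lambda^\circ),\qquad b=s-\be,\qquad\zeta=-\lambda\Delta+\mu\Pi\eta+\sqrt\mu\,Kw',\label{eq:zeta}\\
V=\sB(s,b)-A(\sS-P)\xi-\sB(\sS\xi,b)+a(s)+M\xi.\label{eq:V}
\end{gather}
The terms $a(s)$ and $M\xi$ are understood site by site.

\begin{proposition}\label{p:flux}
One has
\begin{align*}
2\partial_tI\ge{}&\psi(\lambda+\mu)-\psi(\lambda)+2\gamma\lambda\partial_\lambda I-\tfrac52\mu\Phi\\
&-C\Big((\beta+1)d+\kappa\norm\Xi_1+\lambda v\sqrt{N\lambda\Tr W}\Big)-2|\E\,\zeta\cdot V|.
\end{align*}
\end{proposition}

\begin{proof}
Let $U(y,z)$ be minus the logarithm of the conditional density of $Z$ given $Y=y$, at time $t$. This density integrates to one, so $\E\,\partial_tU(Y,Z)=0$. Hence $\partial_tI=\E\cA\bar U(s)$, where $\bar U(s)=\E[U(Y,Z)|s]$. Differentiation under the integral is justified because $s$ is bounded and all densities are Gaussian mixtures.

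Differentiating these mixtures gives
\[
\nabla_yU=-\lambda\Delta,\qquad\nabla_zU=Z-\sqrt\mu\,Km=\E[w'|Y,Z]=w'+\sqrt\mu\,K\eta.
\]
Thus $\zeta=\nabla_yU+\sqrt\mu K\nabla_zU$ is a function of $(Y,Z)$, and $\nabla\bar U=\E[\zeta|s]$. By \eqref{eq:ibp}, the Hessian of $\bar U$ is $\E[\xi\zeta^\top|s]$. Proposition \ref{p:gen} now yields
\begin{equation}\label{eq:dI}
\partial_tI=\E\,\zeta\cdot\big(\sB(s-\sS\xi,s)+a(s)+M\xi\big)=\E\,\zeta\cdot As-\E\,\zeta\cdot A\xi+\E\,\zeta\cdot V.
\end{equation}

For the first term, note that $\E\,s\Delta^\top=W$, $\E\,s\eta^\top=\Sigma$ and $A+A^\top\preceq\Gamma$. By \eqref{eq:adm} and \eqref{eq:Xi},
\begin{align*}
2\E\,\zeta\cdot As&\ge\mu\Tr\big((\Pi G+G^*\Pi-\Pi)\Sigma\big)-\lambda\Tr(\Gamma W)\\
&\ge\big[\mu\Tr(\Theta\Sigma)-\lambda\Tr(\Theta W)\big]+\gamma\big[\mu\Tr(\Pi\Sigma)-\lambda\Tr W\big]\\
&\qquad-(\beta+1)\mu\Tr(\Pi\Sigma)+\mu\Tr(\Xi\Sigma).
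\end{align*}
The first bracket equals $(\lambda+\mu)\Tr(\Theta\Sigma)-\psi(\lambda)$, which is at least $\psi(\lambda+\mu)-\psi(\lambda)$ by \eqref{eq:order}. The second bracket is $2\lambda\partial_\lambda I$. By \eqref{eq:budget} and \eqref{eq:order}, the last line is at least $-2(\beta+1)d-2\kappa\norm\Xi_1$.

For the second term in \eqref{eq:dI}, observe that $\zeta=\E[\xi|Y,Z]-\E[\xi|Y]$. Consequently $\cJ:=\E\,\xi\zeta^\top=\E\,\zeta\zeta^\top\succeq0$. Since $\zeta=\sqrt\mu K\E[w'|Y,Z]-\lambda\Delta$, we have $\cJ\preceq\frac54\mu\Pi+5\lambda^2W$. It follows that
\[
2\E\,\zeta\cdot A\xi\le\Tr(\Gamma\cJ)\le\tfrac52\mu\tr(\Gamma\Pi)+5\lambda\norm\Gamma_F\norm{\lambda W}_F.
\]
Taking the trace of \eqref{eq:Xi} gives $\tr(\Gamma\Pi)\le\Phi+\norm\Xi_1$. Finally, $\norm\Gamma_F\le Cv\sqrt N$, and $\norm{\lambda W}_F^2\le\lambda\Tr W$ by \eqref{eq:order}.
\end{proof}

\subsection{Control of the nonlinear terms}
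We shall use repeatedly that $\frac12\le v\le\Lambda\sqrt p$, that $\Tr\Pi\le2Np$, and that the columns of $\Pi$ have norm at most $\sqrt p$.

\begin{lemma}\label{lem:block}
Let $X$ be block diagonal, with blocks $X_j=X_j(s_j)$ such that $|X_j|\le C$ and $|\E[X_j|s_{-j}]|\le C|\bar s_j-e_z|$. If $H=AA^\top$ or $H=A^\top\Pi A$, then
\[
\E\Tr(\Pi XHX^\top)\le CNp\Lambda^2(p+\sqrt\delta).
\]
\end{lemma}

\begin{proof}
Expand the trace in blocks. Each diagonal term is at most $Cpv^2$. For $j\ne l$, condition on $s_{-j}$ and use \eqref{eq:cav}: the term $(j,l)$ is at most $C\sqrt{\delta_j}\,|\Pi_{lj}||H_{jl}|$. The rows of $H$ have norm at most $C\Lambda v$, so the sum over $l$ is at most $C\sqrt{\delta_jp}\,\Lambda v$. Sum over $j$ and use the concavity of the square root.
\end{proof}

\begin{proposition}\label{p:nl}
One has
\[
|\E\,\zeta\cdot V|\le Cv\sqrt{N(\lambda\Tr W+d)}\,(\lambda+\delta)^{1/4}+C\kappa\Lambda Np\,(\delta+p/\lambda)^{1/4}.
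\]
\end{proposition}

\begin{proof}
We treat the three terms of $\zeta$ in \eqref{eq:zeta} in turn.

\medskip\noindent\emph{The term $\lambda\Delta$.} The covariance of $\xi$ is at most $1$, so $\E\norm{V-\sB(s,b)}^2\le CNv^2$. The contribution of $V-\sB(s,b)$ is therefore at most $C\lambda^{1/2}v\sqrt{N\lambda\Tr W}$.

Write $\sB(s,b)=\sB(m^\circ,b)+\sB(s-m^\circ,b)$. Conditioning on $(Y,Z)$,
\[
\E\,\Delta\cdot\sB(m^\circ,b)=\E\,\Delta\cdot\sB(m^\circ,\Delta)+\E\,\Delta\cdot\sB(m^\circ,m^\circ-\be)=0.
\]
Indeed, the first term vanishes by antisymmetry, and the second because $\E[\Delta|Y]=0$.

Let $E_j=(A(s-m^\circ))_j$. Since $A_{jj}=0$, this is a function of $(s_{-j},Y)$. In $\E\,\Delta_j\cdot\Omega(E_j)b_j$ we may thus replace $b_j$ by $\varepsilon_j=\E[b_j|s_{-j},Y,Z]$. Given $s_{-j}$, the mutual information between $s_j$ and $(Y,Z)$ is at most $\frac92(\lambda+\mu p)\le9\lambda$. By Pinsker's inequality and \eqref{eq:cav}, $\E|\varepsilon_j|^2\le C(\lambda+\delta_j)$. The same bound holds for $\E|\varepsilon_j|^4$, because $|\varepsilon_j|\le4$.

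Moreover, $s-m^\circ=-\lambda^{-1/2}(w-\E[w|Y])$, which gives $\E|E_j|^4\le Cv^4\lambda^{-2}$. By the Cauchy--Schwarz inequality,
\[
\lambda|\E\,\Delta\cdot\sB(s-m^\circ,b)|\le\lambda\sqrt{\Tr W}\Big(\sum_j\E|E_j|^2|\varepsilon_j|^2\Big)^{1/2}\le Cv\sqrt{N\lambda\Tr W}\,(\lambda+\delta)^{1/4}.
\]

\medskip\noindent\emph{The term $\mu\Pi\eta$.} Decompose $a=a_1+a_2$, where $a_1$ is affine and $a_2$ is orthogonal to the affine functions in $L^2(\nu)$. As $\E[\eta|Y]=0$, we may subtract from $V$ any function of $Y$. Set $V'=V-\sB(Y,Y-\be)-a_1(Y)$. By \eqref{eq:budget},
\begin{equation}\label{eq:eta}
\mu|\E\,\Pi\eta\cdot V|\le\sqrt{2d}\,\big(\mu\E\norm{KV'}^2\big)^{1/2}.
\end{equation}
By bilinearity,
\begin{align*}
V'={}&-\lambda^{-1/2}\sB(s,w)-\lambda^{-1/2}\sB(w,b)-\lambda^{-1}\sB(w,w)\\
&-A(\sS-P)\xi-\sB(\sS\xi,b)+\big(a_1(s)-a_1(Y)+a_2(s)+M\xi\big).
\end{align*}
We estimate these six terms, using that $(w,w')$ is independent of $s$.
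\begin{enumerate}
\item By Lemma \ref{lem:mom}, $\E\norm{K\sB(s,w)}^2\le Cp\,\E\norm{As}^2\le CNp\Lambda^2(\delta+p)$.
\item We have $\sB(w,b)=XAw$, where $X_jE=\Omega(PE)b_j$. By Lemma \ref{lem:block},
\[
\E\norm{K\sB(w,b)}^2\le CNp\Lambda^2(p+\sqrt\delta).
\]
\item For fixed $u$, the quadratic form $u\cdot\sB(w,w)$ has no diagonal terms, and its variance is at most $Cv^2\norm u^2$. Summing over the rows of $K$ gives $\E\norm{K\sB(w,w)}^2\le CNp^2\Lambda^2$.
\item The covariance of $\xi$ is $\lambda+\mu\Pi$. Applying Lemma \ref{lem:block} to $X=(\sS-P)^\top$, which is allowed by \eqref{eq:cav}, we obtain
\[
\E\norm{KA(\sS-P)\xi}^2\le C\lambda Nv^2+CNp\Lambda^2(p+\sqrt\delta).
\]
\item Given $s$, the covariance of $\sS\xi$ is at most $C$. So $\sB(\sS\xi,b)$ satisfies the bound in (2).
\item We have $\E[a_2(s_j)|s_{-j}]=0$, so the vectors $a_2(s_j)$ are centered and uncorrelated. The image under $K$ of the last bracket thus has second moment at most $CNp/\lambda$.
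\end{enumerate}
Since $\mu=\kappa\lambda\le1$ and $1\le4p\Lambda^2$, these bounds add up to
\[
\mu\E\norm{KV'}^2\le C\kappa Np\Lambda^2\big(\sqrt\delta+p/\lambda\big)+C\lambda Nv^2.
\]
Insert this in \eqref{eq:eta}. Using $d\le\kappa Np$ and $p/\lambda\le1$, we get a bound of the required form.

\medskip\noindent\emph{The term $\sqrt\mu Kw'$.} Only the part of $V$ that is linear in $\xi$ contributes. Write it as $\mathcal M(s)\xi$. The contribution is then $\mu\Tr(\Pi\,\E\mathcal M)$. The diagonal blocks of $\mathcal M$ are bounded. For $j\ne l$,
\[
\mathcal M_{jl}u=A_{jl}u-\Omega\big(A_{jl}\sS(s_l)u\big)s_j.
\]
Conditioning first on $s_{-j}$ and then on $s_{-l}$, \eqref{eq:cav} gives $|\E\mathcal M_{jl}|\le C|A_{jl}|(\sqrt{\delta_j}+\sqrt{\delta_l})$. The contribution is therefore at most
\[
CNp+CNv\sqrt{p\delta}\le C\Lambda Np(\sqrt p+\sqrt\delta).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}
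Fix $\lambda_1\in[p,\lambda_0]$ and $T>0$, and put $\mu_1=\kappa\lambda_1$. We integrate Proposition \ref{p:flux} against $\mathrm d\lambda/\lambda$ on $[\lambda_1,\lambda_0]$. The first three terms on its right-hand side telescope. They give
\[
\int_{\lambda_0}^{\lambda_0+\mu_0}\Tr(\Theta\Sigma_\lambda^\circ)\dd\lambda+2\gamma I(t,\lambda_0)-\int_{\lambda_1}^{\lambda_1+\mu_1}\Tr(\Theta\Sigma_\lambda^\circ)\dd\lambda-2\gamma I(t,\lambda_1).
\]
By Lemma \ref{lem:vT} and \eqref{eq:immse}, the first two terms add up to at least $\frac32\mu_0\Tr(\Theta+\gamma\Pi)=3\mu_0\Phi$. Every error matrix is bounded by $\E\,ss^\top$. So, by \eqref{eq:adm} and Lemma \ref{lem:mom}, the last two terms add up in absolute value to at most
\[
\mu_1\E\,s\cdot(\Theta+\gamma\Pi)s\le\mu_1(4R+6N).
\]
The term $\frac52\mu\Phi$ integrates to at most $\frac52\mu_0\Phi$, which leaves a gain of $\frac12\mu_0\Phi$.

For the remaining terms we use Proposition \ref{p:nl}. By \eqref{eq:budget} and the Cauchy--Schwarz inequality, the integral of $\sqrt{\lambda\Tr W+d}$ is at most $C\ell\sqrt d$. We also have
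\[
(\lambda+\delta)^{1/4}\le\kappa^{-1/4}+\delta^{1/4},\qquad v\sqrt{Nd}\le\kappa\Lambda Np,\qquad d\le2\kappa\Lambda Np\,(p/\lambda_1)^{1/4}.
\]

Now average over $t\in[0,T]$. By \eqref{eq:Id}, the left-hand side becomes at most $2\ell d/T$. The average of $R$ is $N\delta(T)/T$, and $\delta(t)\le\delta(T)$. Recalling that $\kappa\ell\Lambda Np\le h\Phi$, we arrive at
\begin{equation}\label{eq:final}
\begin{split}
\frac\Phi{C_1}\le{}&\kappa\lambda_1N\Big(1+\frac{\delta(T)}T\Big)+\frac{\ell d}T+h\Phi\Big(\delta(T)^{1/4}+\Big(\frac p{\lambda_1}\Big)^{1/4}\Big)\\
&+\ell\Big(\beta d+\kappa\norm\Xi_1+\kappa^{-1/4}v\sqrt{Nd}\Big),
\end{split}
\end{equation}
with a universal constant $C_1\ge1$.

Choose $\lambda_1=(8C_1h)^4p$ and $T=8C_1h/\Lambda$. If $c$ is small enough, the second condition in \eqref{eq:hyp} ensures that $\lambda_1\le\lambda_0$. We have $\ell d\le h\Phi/\Lambda$ and $\kappa\lambda_1N\le Ch^5\Phi/\Lambda$. By \eqref{eq:hyp}, each of the four terms in \eqref{eq:final} that do not contain $\delta(T)$ is then at most $\Phi/(8C_1)$. What remains is
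\[
1\le C\big(h^4\delta(T)+h\,\delta(T)^{1/4}\big),
\]
so $\delta(T)\ge ch^{-4}$. \qed

\section{Cubic arrays}\label{s:3D}
In this section and the next, $L$ is large and $\kappa=(\log L)^{16}$. We verify \eqref{eq:hyp} with $\Lambda=CL^{(D-1)/2}$ and $h\le C(\log L)^{37}$. The bound on $\delta(t_L)$ in Theorem \ref{thm:main} then follows from Theorem \ref{thm:gen}. It implies the lower bound in \eqref{eq:main}, because $R=N\delta'$. The upper bound is \eqref{eq:upper}.

\subsection{The selected modes}
Let $D=3$. By Lemma \ref{lem:norm}, we can take $\Lambda=CL$, and $v^2\le CL$. Set
\[
\beta=L(\log L)^{-6},\qquad\gamma=0,\qquad\Theta=\Gamma,\qquad\Pi=\int_0^\infty e^{-\beta\tau}e^{-\tau G^*}\Gamma e^{-\tau G}\dd\tau.
\]
Since $G+G^*=\Gamma\succeq0$, the matrices $e^{-\tau G}$ are contractions and
\[
e^{-\tau G^*}\Gamma e^{-\tau G}=-\partial_\tau\big(e^{-\tau G^*}e^{-\tau G}\big).
\]
Thus $0\preceq\Pi\preceq1$. Differentiating the integrand gives $\Pi G+G^*\Pi+\beta\Pi=\Gamma$. The quadruple is therefore admissible, with $\Xi=0$ and $\Phi=N$.

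From $\norm{e^{-\tau G}\mathbf 1_j-\mathbf 1_j}\le\tau v$ we obtain
\[
\Pi_{jj}\le\int_0^\infty e^{-\beta\tau}\big(1+\sqrt{2\Lambda}\,\tau v\big)^2\dd\tau\le C(\log L)^{18}/L.
\]
So \eqref{eq:p} holds with $p=C(\log L)^{18}/L$.

\subsection{Counting the modes}

\begin{lemma}\label{lem:d3}
One has $d\le CL^2(\log L)^4\log\log L$.
\end{lemma}

\begin{proof}
Let $u_{\tau,\omega}=e^{-\tau G}e_\omega$, so that $\norm{u_{\tau,\omega}}^2\le N$. As $G$ is symmetric and $\Gamma$ is real, \eqref{eq:plane} shows that the complex conjugate of $\Pi$ is
\[
\overline\Pi=\int_0^\infty\!\!\int_{S^2}e^{-\beta\tau}F(\omega)\,u_{\tau,\omega}u_{\tau,\omega}^*\dd\omega\dd\tau.
\]
Put $\tau_0=(\log L)^7/L$. The range $\tau>\tau_0$ contributes at most $CL(\log L)^6$ to the trace. We show that, on $[0,\tau_0]\times S^2$, the function $u$ is close to a polynomial in each variable.

\medskip\noindent\emph{The variable $\omega$.} By Taylor's formula, $e_\omega$ is within $e^{-L}$ in norm of a polynomial in $\omega$ of degree $n_1\le CL$. The same is then true of $u_{\tau,\omega}$.

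\medskip\noindent\emph{The variable $\tau$.} Choose a smooth $\chi$ with values in $[0,1]$ and support in $(0,L+1)^3$. We require that $\chi=1$ at distance at least $L^{0.99}$ from the boundary, and that $|\partial^\alpha\chi|\le C_\alpha L^{-0.99|\alpha|}$. Let $\omega$ be regular in the sense of Lemma \ref{lem:wkb}, and define
\[
H(x)=\frac{4\pi^2F(\omega)}{k^2}\int_0^\infty\chi(x-r\omega)\dd r,\qquad f(z)=\sum_{n\ge0}\frac{(-z)^n}{(n!)^2},\qquad q_\tau=\chi\,f(\tau H).
\]
The function $f(z)$ is the Bessel function $J_0(2\sqrt z)$. It is bounded on $[0,\infty)$, as is each of its derivatives, and $(zf')'=-f$. We have $0\le H\le CL$ and $|\partial^\alpha H|\le C_\alpha L^{1-0.99|\alpha|}$. Hence $q_\tau$ satisfies the hypothesis of Lemma \ref{lem:wkb}, uniformly for $\tau\le\tau_0$.

The change of variables $y=H(x-r\omega)$ gives
\[
\frac{4\pi^2F(\omega)}{k^2}\int_0^\infty q_\tau(x-r\omega)\dd r=\int_0^{H(x)}f(\tau y)\dd y=-H(x)f'(\tau H(x)).
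\]
By Lemma \ref{lem:wkb}, at every site,
\[
(\partial_\tau+G)(e_\omega q_\tau)=(\chi-1)\,e_\omega Hf'(\tau H)+O(L^{1/2}).
\]
At most $CNL^{-1/100}$ sites have $\chi\ne1$. The right-hand side therefore has norm at most $C\sqrt NL^{1-1/200}$, and $\norm{e_\omega-e_\omega q_0}\le C\sqrt NL^{-1/200}$. By Duhamel's formula and contractivity,
\[
\norm{u_{\tau,\omega}-e_\omega q_\tau}\le C\sqrt N(\log L)^7L^{-1/200},\qquad\tau\le\tau_0.
\]
Since $\tau H\le C(\log L)^7$, truncating the series of $f$ at degree $n_2=\lceil(\log L)^4\rceil$ changes $q_\tau$ by at most $e^{-n_2}$. The directions that are not regular have measure at most $CL^{-1/10}$, and for them we approximate $u$ by zero.

\medskip\noindent\emph{Conclusion.} In $L^2([0,\tau_0]\times S^2;\mathbb C^N)$, consider the orthogonal projections on polynomials of degree at most $n_1$ in $\omega$, and of degree at most $n_2$ in $\tau$. They commute. Let $\tilde u$ be the image of $u$ under their product. The estimates above give
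\[
\int_0^{\tau_0}\!\!\int_{S^2}\norm{u-\tilde u}^2\le C\tau_0N(\log L)^{14}L^{-1/100}\le L^{2-1/200}.
\]
The values of $\tilde u$ span a subspace of dimension at most $(n_1+1)^2(n_2+1)$. If $P_0$ is the orthogonal projection on it, then $\tr((1-P_0)\overline\Pi)\le2L^{2-1/200}$. The determinant of a positive block matrix is at most the product of the determinants of its diagonal blocks. Therefore
\begin{equation}\label{eq:fischer}
d\le\operatorname{rank}(P_0)\log(1+\kappa)+\kappa\tr\big((1-P_0)\overline\Pi\big),
\end{equation}
which proves the lemma.
\end{proof}

If $J$ is replaced by $0$, the lemma is simpler. In that case $\Pi=\Gamma(\beta+\Gamma)^{-1}\preceq\Gamma/\beta$. Every $e_\omega$ is within $e^{-L}$ of a fixed subspace of dimension at most $(n_1+1)^2$, and we apply \eqref{eq:fischer} to this subspace.

\subsection{Proof of Theorem \ref{thm:main} for $D=3$}
We have $\ell\le\log L$. By Lemma \ref{lem:d3},
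\[
\ell\beta d+\ell\kappa^{-1/4}v\sqrt{Nd}\le CN\,\frac{\log\log L}{\log L}=o(\Phi).
\]
Moreover, $h\le C(\log L)^{16+1+18}$. The last two conditions in \eqref{eq:hyp} then hold because $p$ and $1/\Lambda$ are polynomially small in $L$. \qed

\section{Square arrays}\label{s:2D}

\subsection{The selected modes}
Let $D=2$. By Lemma \ref{lem:norm}, we can take $\Lambda=C\sqrt L$, and $v^2\le C\log L$. Equip the torus $[-\pi,\pi]^2$ with normalized Lebesgue measure. For an integrable function $g$, let $\cT(g)$ be the matrix $(\check g(x-y))_{x,y\in B_L}$, where $\check g(x)=\int g(\theta)e^{\ii\theta\cdot x}$. The map $\cT$ preserves order, and $\tr\cT(g)=N\int g$.

By \eqref{eq:plane}, $\Gamma=\cT(\hat\Gamma)$, where $\hat\Gamma$ is the $2\pi\Z^2$-periodization of
\[
\theta\mapsto\frac{4\pi^2\big(F(\omega_+)+F(\omega_-)\big)}{k\sqrt{k^2-|\theta|^2}}\,1_{\{|\theta|<k\}},\qquad\omega_\pm=\frac1k\Big(\theta,\pm\sqrt{k^2-|\theta|^2}\Big).
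\]
Only finitely many translates meet the torus. The function $F$ is bounded, and it does not vanish identically on the equator, because $|\wp\cdot e_x|^2+|\wp\cdot e_y|^2\le1$. Hence
\begin{equation}\label{eq:tail}
c\,y^{-2}\le\big|\{\hat\Gamma>y\}\big|\le Cy^{-2}\qquad\text{for large }y.
\end{equation}
Set
\[
\gamma=\sqrt L(\log L)^{-20},\quad\beta=0,\quad f=1_{\{\hat\Gamma>\gamma\}},\quad\Pi=\cT(f),\quad\Theta=\cT\big((\hat\Gamma-\gamma)_+\big).
\]
This quadruple is admissible, and $\Theta+\gamma\Pi=\cT(f\hat\Gamma)$. By \eqref{eq:tail},
\[
\Phi\ge cN/\gamma=cL^{3/2}(\log L)^{20},
\]
and \eqref{eq:p} holds with $p=C(\log L)^{40}/L$.

\subsection{Control of the boundary}

\begin{lemma}\label{lem:2D}
One has $d\le CL(\log L)^{40}\log\log L$ and $\norm\Xi_1\le CL^{3/2}\log L$.
\end{lemma}

\begin{proof}
The set $\{(\theta,y):\hat\Gamma(\theta)>y\}$ is semialgebraic. The fibers of a semialgebraic set have a uniformly bounded number of connected components \cite{vdD}. So every line parallel to an axis meets $\{\hat\Gamma>\gamma\}$ in at most $C$ intervals, with $C$ independent of $\gamma$. It follows that translating $f$ by $r$ along an axis changes it by at most $C|r|$ in squared $L^2$ norm. By Parseval's identity,
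\[
\sum_z|\check f(z)|^2|e^{\ii rz_i}-1|^2\le C|r|,\qquad i=1,2.
\]
Averaging over $r\in[0,1/n]$ gives $\sum_{|z_i|\ge n}|\check f(z)|^2\le C/n$. Since $f^2=f$,
\begin{equation}\label{eq:area}
\tr(\Pi-\Pi^2)=\sum_{x\in B_L,\,y\notin B_L}|\check f(x-y)|^2\le L\sum_z|\check f(z)|^2\min\{|z_1|+|z_2|,L\}\le CL\log L.
\end{equation}
For $x\in[0,1]$ we have $\log(1+\kappa x)\le2x\log(1+\kappa)+2\kappa x(1-x)$. Hence $d\le2Np\log(1+\kappa)+C\kappa L\log L$, which is the first claim.

Let $g\in L^2$. The matrix $\cT(fg)-\cT(f)\cT(g)$ has entries $\sum_{z\notin B_L}\check f(x-z)\check g(z-y)$, so it is a product of two Hilbert--Schmidt operators. By \eqref{eq:area},
\begin{equation}\label{eq:semi}
\norm{\cT(fg)-\cT(f)\cT(g)}_1\le C\sqrt{L\log L}\,\sqrt N\,\norm g_{L^2}.
\end{equation}
The same bound holds with the two factors reversed. Now
\[
\Xi=\tfrac12\{\Pi,\Gamma\}-\cT(f\hat\Gamma)+\ii[\Pi,J].
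\]
We have $J=\cT(g_1)$ for a trigonometric polynomial $g_1$ with $\norm{g_1}_{L^2}^2\le C\log L$, because $|J_{xy}|\le C/|x-y|$. This includes the case $J=0$. Split $\hat\Gamma=g_2+g_3$ with $g_2=\min\{\hat\Gamma,\sqrt L\}$. By \eqref{eq:tail}, $\norm{g_2}_{L^2}^2\le C\log L$ and $\int g_3\le C/\sqrt L$.

By \eqref{eq:semi}, the contributions of $g_1$ and $g_2$ to $\norm\Xi_1$ are at most $CL^{3/2}\log L$. The matrices $\cT(g_3)$ and $\cT(fg_3)$ are positive semidefinite with trace at most $CL^{3/2}$. This bounds the contribution of $g_3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $D=2$}
Again $\ell\le\log L$. By Lemma \ref{lem:2D},
\[
\ell\kappa\norm\Xi_1+\ell\kappa^{-1/4}v\sqrt{Nd}\le CL^{3/2}(\log L)^{18}=o(\Phi).
\]
Moreover, $h\le C(\log L)^{16+1+40-20}$. The last two conditions in \eqref{eq:hyp} follow as for $D=3$. \qed

\appendix
\section{Oscillatory sums}\label{s:app}
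By \eqref{eq:G}, for $|x|\ge\frac12$ we can write $G(x)=e^{\ii k|x|}g(x)$, where
\begin{equation}\label{eq:symbol}
|\partial^\alpha g(x)|\le C_\alpha|x|^{-1-|\alpha|},\qquad g(x)=\frac{2\pi F(\hat x)}{\ii k|x|}+O(|x|^{-2}).
\end{equation}
We use two standard consequences of the method of stationary phase \cite[Chapter VIII]{Stein}. Let $\varphi$ be smooth on the unit sphere, $|\omega|=1$ and $r\ge c$. For $D\in\{2,3\}$,
\begin{equation}\label{eq:sp1}
\Big|\int_{S^{D-1}}\varphi(\theta)e^{-\ii r\omega\cdot\theta}\dd\theta\Big|\le Cr^{-(D-1)/2}\norm\varphi_{C^6},
\end{equation}
and more precisely
\begin{equation}\label{eq:sp2}
\int_{S^2}\varphi(\theta)e^{-\ii r\omega\cdot\theta}\dd\theta=\frac{2\pi\ii}r\big(e^{-\ii r}\varphi(\omega)-e^{\ii r}\varphi(-\omega)\big)+O\big(r^{-2}\norm\varphi_{C^6}\big).
\end{equation}

\subsection{Norm of the coupling matrix}

\begin{lemma}\label{lem:norm}
One has $\norm G\le CL^{(D-1)/2}$. Moreover, $v^2\le C\log L$ if $D=2$ and $v^2\le CL$ if $D=3$. The same bounds hold for $\frac12\Gamma$ in place of $G$.
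\end{lemma}

\begin{proof}
The bounds on $v$ follow from $|G(x)|\le C/|x|$. Using a smooth dyadic partition of unity, write $G-\frac12$ as the compression to $B_L$ of the convolution on $\Z^D$ with $\sum_nG_n$. Here $n$ ranges over the powers of two in $[1,4L]$, and $G_n$ is supported in $n/2\le|x|\le2n$. By Poisson summation, the convolution with $G_n$ has norm at most
\[
\sup_\theta\sum_{b\in2\pi\Z^D}|\hat G_n(\theta+b)|,
\]
where $\hat G_n$ is the Fourier transform on $\R^D$.

If $k/2\le|\theta|\le2k$, polar coordinates and \eqref{eq:sp1} give $|\hat G_n(\theta)|\le Cn^{(D-1)/2}$. Otherwise the gradient of the phase $k|x|-\theta\cdot x$ has norm at least $c(1+|\theta|)$. Then $D+1$ integrations by parts give $|\hat G_n(\theta)|\le C(1+|\theta|)^{-D-1}$. It remains to sum over $b$ and $n$. The last assertion holds because $\frac12\Gamma$ is both the Hermitian part and the entrywise real part of $G$.
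\end{proof}

\subsection{Action on modulated plane waves}

\begin{lemma}\label{lem:wkb}
Let $D=3$. Call $\omega\in S^2$ \emph{regular} if $\big||k\omega+b|-k\big|\ge L^{-1/10}$ for all $b\in2\pi\Z^3\setminus\{0\}$. The remaining directions have measure at most $CL^{-1/10}$. Let $q$ be smooth and supported in $(0,L+1)^3$, with $|\partial^\alpha q|\le C_\alpha L^{-0.98|\alpha|}$ for all $\alpha$. Then, uniformly over regular $\omega$ and $x\in B_L$,
\[
\big(G(e_\omega q)\big)(x)=e_\omega(x)\,\frac{4\pi^2F(\omega)}{k^2}\int_0^\infty q(x-r\omega)\dd r+O(L^{1/2}).
\]
\end{lemma}

\begin{proof}
If $\omega$ is not regular, then $|2k\omega\cdot b+|b|^2|\le CL^{-1/10}$ for one of finitely many $b\ne0$. This gives the bound on the measure.

The left-hand side equals $e_\omega(x)\sum_{y\in\Z^3}G(y)e^{-\ii k\omega\cdot y}q(x-y)$. Let $\chi_0(r)$ be a smooth cutoff at scale $L^{1/4}$, equal to $0$ for $r\le L^{1/4}$ and to $1$ for $r\ge2L^{1/4}$. Inserting $\chi_0(|y|)$ changes the sum by $O(L^{1/2})$. By Poisson summation, the new sum equals
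\[
\sum_{b\in2\pi\Z^3}\int_{\R^3}e^{\ii(k|y|-(k\omega+b)\cdot y)}\chi_0(|y|)\,g(y)\,q(x-y)\dd y.
\]
The integrands are supported in $L^{1/4}\le|y|\le2L$.

Let $b\ne0$. The gradient of the phase has norm at least
\[
m_b=\big||k\omega+b|-k\big|\ge cL^{-1/10}(1+|b|).
\]
Each further derivative of the phase, and each derivative of the amplitude, gains a factor $L^{-1/4}$. Thus every integration by parts gains a factor
\[
\frac{CL^{-1/4}}{m_b\min\{m_b,1\}}\le\frac{CL^{-1/20}}{1+|b|}.
\]
The terms with $b\ne0$ therefore sum to $O(1)$.

For $b=0$, write $y=r\theta$ and apply \eqref{eq:sp2} to $\varphi(\theta)=g(r\theta)q(x-r\theta)$, whose $C^6$ norm is at most $CL^{0.12}/r$. The remainder contributes $O(L^{0.12}\log L)$. The two main terms are
\[
\frac{2\pi\ii}k\int_0^\infty\chi_0(r)\,r\,\Big(g(r\omega)q(x-r\omega)-e^{2\ii kr}g(-r\omega)q(x+r\omega)\Big)\dd r.
\]
By \eqref{eq:symbol}, the first is $4\pi^2k^{-2}F(\omega)\int_0^\infty q(x-r\omega)\dd r+O(L^{1/4})$. The second is $O(L^{0.02})$, after one integration by parts in $r$.
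\end{proof}

\end{document}
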